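\documentclass[amsmath,amssymb,onecolumn,notitlepage]{revtex4-1}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lra}[1]{\langle #1 \rangle}
\newcommand{\Ml}{M_{\rm lin}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A Sharp Universal Law for Reaction Spreading on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Fisher--KPP equation on an arbitrary undirected graph and
compare the reaction product $M(t)$ with the prediction $\Ml(t)$ of the
linearized equation, cut off at one on each vertex. We prove that
$M(t)\le\Ml(t)\le(1+o(1))\,M(\frac54t+o(t))$, with errors independent of the
graph, and that the constant $5/4$ is optimal. The scaling $M(t)\sim t^{d_l}$
with the connectivity dimension $d_l$, proposed by Burioni, Chibbaro, Vergni
and Vulpiani, is proved for all graphs of bounded degree. It can fail when the
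degrees are unbounded: for $d_l<3$ the exponent lies between the optimal bounds
$d_l$ and $2d_l/(3-d_l)$, and for $d_l=3$ the growth can be exponential. For a
slow reaction on a sub-Gaussian fractal, the spectral dimension fixes the
prefactor.
\end{abstract}

\maketitle

Populations, epidemics and autocatalytic chemicals often invade media that have
no translation symmetry. The basic description of such an invasion is the
Fisher--Kolmogorov--Petrovskii--Piskunov (FKPP) equation~\cite{FKPP}. On a
graph it reads
\be
\frac{d\theta_x}{dt}=w(\Delta\theta)_x+\frac1\tau\,\theta_x(1-\theta_x),
\qquad (\Delta\theta)_x=\sum_{y\sim x}(\theta_y-\theta_x),
\label{eq:rd}
\ee
where $\theta_x$ is the concentration of product at the vertex $x$, $w$ is the
jump rate and $\tau$ is the reaction time. Burioni, Chibbaro, Vergni and
Vulpiani~\cite{BCVV} studied the total product $M(t)$ generated by a single
seed. From simulations and scaling arguments they concluded that
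$M(t)\sim t^{d_l}$, where $d_l$ is the connectivity dimension, and that $M(t)$
grows exponentially on Erd\H{o}s--R\'enyi graphs.

Later work has followed two lines. The first gives rigorous results on graphs
with much symmetry. Spreading on lattices is classical~\cite{Weinberger}, and
precise results are now available on $\mathbb Z^d$~\cite{Hu}, on homogeneous
trees~\cite{HH,AMPP}, on radially symmetric random trees~\cite{FHT} and, for
the related branching random walk, on groups~\cite{FKS}. The second line treats
general networks and estimates arrival times from the linearized
equation~\cite{CHS,AHRU}. This step is not justified in general. In a
heterogeneous medium the linear solution may reach a region by passing through
concentrations far above one, and it then runs ahead of the true
front~\cite{Freidlin}. We know of no earlier bound on this error that holds on
all graphs.

In this letter we find the exact worst case: saturation slows the spreading by
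at most a factor $5/4$, and this value cannot be improved. The same tools then
show when the law $M(t)\sim t^{d_l}$ is true, how far it can fail, and how its
prefactor depends on $\tau$.

Let $G$ be a connected undirected graph, finite or infinite, whose degrees
$k_x$ are finite. We fix a vertex $o$, take $\theta(0)=\delta_o$, and set
\[
M(t)=\sum_x\theta_x(t),\qquad P_t=e^{tw\Delta},\qquad p_t=P_t\delta_o .
\]
Thus $p_t$ is the distribution of a random walker started at $o$. On an
infinite graph, $\theta$ and $P_t$ are the increasing limits of the
corresponding objects on finite sets with zero boundary values. Every use of
the comparison principle below is made on such sets and then passed to the
limit. The operators $P_t$ are symmetric, preserve positivity and contract
$\ell^2$. We write $\lra{f,g}=\sum_xf_xg_x$.

The distance of $x$ from $o$ is $|x|$, and $B(R)=\{x:|x|\le R\}$. The
connectivity dimension is $d_l=\lim_{R\to\infty}\ln|B(R)|/\ln R$, when the limit
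exists. Throughout we assume that diffusion conserves mass, $P_t1=1$. This is
automatic for finite graphs, for bounded degrees, and whenever
$|B(R)|\le CR^3$ for large $R$~\cite{GHM}.

The linearization of Eq.~(\ref{eq:rd}) has the solution $e^{t/\tau}p_t$. Since a
concentration cannot exceed one, the product predicted by linear theory is
\be
\Ml(t)=\sum_x\min\{1,\,e^{t/\tau}p_t(x)\}.
\label{eq:Mlin}
\ee
Our main result is the following.

\medskip\noindent
{\it There is an absolute constant $C$ such that, for every graph, every
$w,\tau>0$ and every $t\ge2\tau$,
\be
M(t)\;\le\;\Ml(t)\;\le\;\frac{1}{1-\tau/t}\;
M\!\left(\frac54\,t+C\sqrt{\tau t\ln(t/\tau)}\right).
\label{eq:main}
\ee
The factor $5/4$ is optimal: for every $c<5/4$ and every $w,\tau$ there is a
family of finite graphs, indexed by $t\to\infty$, along which
$M(ct)/\Ml(t)\to0$.}
\medskip

In the proofs we measure time in units of $\tau$, so that $\tau=1$. The first
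inequality in (\ref{eq:main}) holds because $1$ and $e^tp_t$ are
supersolutions. The second needs two tools.

The first tool is a standard subsolution. Suppose that
\be
\theta(t)\ge e^{-v}h,\qquad 0\le h\le1,\qquad v\ge0 .
\label{eq:hyp}
\ee
Let $y(s)$ solve $y'=y(1-y)$ with $y(0)=e^{-v}$, so that
$y(s)\ge1/(1+e^{v-s})$. Since $P_sh\le1$, the function $y(s)P_sh$ is a
subsolution of Eq.~(\ref{eq:rd}). Hence (\ref{eq:hyp}) implies
\begin{align}
\theta(t+s)&\ge\tfrac12\,e^{s-v}P_sh &&(0\le s\le v),\label{eq:grow}\\
M(t+v+s)&\ge\frac{\|h\|_1}{1+e^{-s}} &&(s\ge0).\label{eq:mass}
\end{align}
Dropping the reaction gives $\theta(t+s)\ge P_s\theta(t)$, so $M$ is
nondecreasing and $\theta(t)\ge p_t$. The function $\Ml$ is nondecreasing too,
because $P_s\min\{1,u\}\le\min\{1,P_su\}$. Taking $h=\min\{1,e^tp_t\}$ and
$v=t$ in (\ref{eq:mass}), we already obtain a version of (\ref{eq:main}) with
the factor $2$:
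\be
M(2t+s)\ge\frac{\Ml(t)}{1+e^{-s}} .
\label{eq:two}
\ee

The second tool uses the symmetry of the diffusion, and bounds the cost of
making the walker hurry.

\medskip\noindent
{\it If $f,g\ge0$, $\|f\|_2\le1$, $\|g\|_2\le1$ and $0<s\le t$, then
\be
\lra{g,P_tf}\le\lra{g,P_sf}^{s/t}.
\label{eq:hurry}
\ee}

\noindent
This is a graph counterpart of the formula of Conforti and Tamanini for the
time derivative of the rescaled entropic cost on manifolds~\cite{CT}. It
complements Sa\u{g}lam's inequality~\cite{Saglam}, which bounds the cost of
slowing down. As in those works, we condition the walk on its two ends.

By approximation it suffices to treat a finite set with zero boundary values
and $f,g>0$. Fix $t$, let $F=F(t)=\lra{g,P_tf}$, and for $0\le r\le t$ put
\[
u=P_rf,\qquad b=P_{t-r}g,\qquad \mu=\frac{ub}{F},\qquad
\Phi(r)=\frac12\sum_x\mu_x\ln\frac{b_x}{u_x}.
\]
For each $r$, $\mu$ is a probability distribution and $F'=w\lra{b,\Delta u}$.
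At $r=t$ we have $b/u=g^2/(F\mu)$, and at $r=0$ we have $u/b=f^2/(F\mu)$.
Jensen's inequality therefore gives
$\Phi(t)\le-\frac12\ln F$ and $\Phi(0)\ge\frac12\ln F$.

For an edge $\{x,y\}$ inside the set, write $\phi=u_yb_x$ and $\psi=u_xb_y$.
Edges leaving the set contribute negatively to $F'$, so
\[
F'\le w\sum_{\{x,y\}}(\phi+\psi-u_xb_x-u_yb_y)
\le w\sum_{\{x,y\}}\big(\sqrt\phi-\sqrt\psi\big)^2 .
\]
Differentiating $\Phi$ and using
$(\phi-\psi)\ln(\phi/\psi)\ge4(\sqrt\phi-\sqrt\psi)^2$, we find
\[
F\,\Phi'(r)=\frac w2\sum_{\{x,y\}}(\phi-\psi)\ln\frac\phi\psi-F'\;\ge\;F' .
\]
Integration over $r$ gives $tF'/F\le-\ln F$. Thus $t\ln F(t)$ is nonincreasing,
which is (\ref{eq:hurry}).

Before the proof of (\ref{eq:main}) we describe its idea. Cut the trajectories
that dominate $\Ml(t)$ into pieces of duration $\ell$. If a piece has
probability $e^{-\sigma}$, then by (\ref{eq:hurry}) it can be run in a shorter
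time $s$ with probability at least $e^{-\sigma\ell/s}$. The reaction repays
this loss exactly when $s=\sqrt{\sigma\ell}$, and then no growth is wasted by
saturation. Now $\sqrt{\sigma\ell}\le\sigma+\ell/4$, while the $\ell$'s add up
to $t$ and the $\sigma$'s to at most $t$. The total time is thus at most
$5t/4$.

We now give the proof. For $t$ below any fixed absolute constant,
(\ref{eq:main}) follows from (\ref{eq:two}) with $s=\ln t$, on enlarging $C$.
So let $t$ be large and define the integers
\[
q=\lceil24\ln t\rceil,\quad \ell=4\lceil\sqrt{tq}\,\rceil,\quad
n=\lceil t/\ell\rceil,\quad S=n\ell,\quad a=\frac\ell4+q,\quad
K=S+na+\ell+1 .
\]
Then $t\le S\le2t$, $a\le\ell$ and $K+3q\le\frac54t+C\sqrt{t\ln t}$. Put
$H=\min\{1,e^Sp_S\}$ and $m=\|H\|_1=\Ml(S)\ge1$. By monotonicity it is enough
to show that $M(K+3q)\ge(1-1/t)m$. We may therefore assume that
\be
M(K+3q)\le m .
\label{eq:assume}
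\ee

For $0\le i\le n$ let
\[
u_i=p_{i\ell},\qquad b_i=P_{(n-i)\ell}\Big(\frac{H}{m\,u_n}\Big),\qquad
\mu_i=u_ib_i .
\]
Note that $0<b_i\le e^S/m$ and $b_0(o)=1$. Let $X_0=o,X_1,\dots,X_n$ be the
positions of the walker at the times $i\ell$, and let $Q$ be their law
reweighted by $b_n(X_n)$. Under $Q$, the point $X_i$ has distribution $\mu_i$.
In particular $X_n$ has distribution $H/m$. For any sets $A$ and $Y$,
\be
Q(A,Y):=Q(X_i\in A,\;X_{i+1}\in Y)=\lra{b_{i+1}\one_Y,\,P_\ell(u_i\one_A)} .
\label{eq:Q}
\ee
To a vertex with $\mu_i(x)>0$ we assign the level
$j_i(x)=\lfloor\frac12\ln(b_i(x)/u_i(x))\rfloor$. At a vertex of level $j$,
\be
u_i\le e^{-j}\sqrt{\mu_i},\qquad b_i\le e^{j+1}\sqrt{\mu_i} .
\label{eq:level}
\ee

Call a triple of integers $(i,j,r)$ admissible if
\[
0\le i\le n,\qquad 0\le r\le i\ell,\qquad r\le j+ia,\qquad j\le S+q .
\]
These conditions force $-S\le j\le2S$, so there are $O(S^3)$ admissible
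triples. For each of them define
\be
A(i,j,r)=\Big\{x:\ j_i(x)=j,\quad
\theta_x(r)\ge e^{\,r-j-ia-\ell}\sqrt{\mu_i(x)}\Big\}.
\label{eq:good}
\ee
We say that $X_i$ is good if it belongs to one of the sets $A(i,j,r)$. The
starting point is good, since $o\in A(0,0,0)$. We show that a good point is
almost always followed by a good point.

Fix an admissible triple with $i<n$, and put $A=A(i,j,r)$ and
$f=\sqrt{\mu_i}\,\one_A$. Then $f\le1$ and $\|f\|_2\le1$. Condition
(\ref{eq:hyp}) holds at time $r$ with $h=f$ and $v=j+ia+\ell-r\ge\ell$. Hence
(\ref{eq:grow}) gives
\be
\theta(r+s)\ge\tfrac12\,e^{\,r+s-j-ia-\ell}P_sf\qquad(0\le s\le\ell).
\label{eq:step}
\ee
Moreover, if $j_{i+1}\le j+\sigma$ on a set $Y$ and
$g=\sqrt{\mu_{i+1}}\,\one_Y$, then (\ref{eq:Q}) and (\ref{eq:level}) give
\be
Q(A,Y)\le e^{\sigma+1}\lra{g,P_\ell f}.
\label{eq:QY}
\ee
There are three cases, according to the level of $X_{i+1}$.

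(i) The level drops by more than $q$. Take $Y=\{j_{i+1}\le j-q-1\}$. Since
$\lra{g,P_\ell f}\le1$, Eq.~(\ref{eq:QY}) gives $Q(A,Y)\le e^{-q}$.

(ii) The new level is $j+\sigma$, with $\sigma\ge-q$ and $j+\sigma\le S+q$.
There are $O(S)$ such values of $\sigma$. For each of them choose
\[
s=\min\{\ell,\ \ell/4+\max(\sigma,0)\}.
\]
Since $s\le\ell$ and $s\le\sigma+a$, the triple $(i+1,j+\sigma,r+s)$ is
admissible. Let $Y$ consist of the vertices with $j_{i+1}=j+\sigma$ that are
not in $A(i+1,j+\sigma,r+s)$. Comparing (\ref{eq:step}) with (\ref{eq:good}),
we see that $P_sf\le2e^{-\sigma-a}g$ on $Y$. Thus
$\lra{g,P_sf}\le2e^{-\sigma-a}$, and (\ref{eq:hurry}) and (\ref{eq:QY}) yield
\[
Q(A,Y)\le2e\,\exp\!\big[\sigma-(\sigma+a)s/\ell\big].
\]
The quantity in brackets equals
\[
\tfrac34\sigma-\tfrac14a\quad(\sigma<0),\qquad
-\frac{(\sigma-\ell/4)^2}{\ell}-\frac{qs}{\ell}\quad(0\le\sigma\le\tfrac34\ell),
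\qquad -a\quad(\sigma>\tfrac34\ell).
\]
It is at most $-q/4$ in each range, so $Q(A,Y)\le2e^{1-q/4}$.

(iii) The new level exceeds $S+q$. Take $Y=\{j_{i+1}>S+q\}$ and put
$z=m\,b_{i+1}\one_Y\,P_\ell(u_i\one_A)$, so that $\|z\|_1=m\,Q(A,Y)$. On $Y$ we
have $u_{i+1}\le e^{-2S-2q}b_{i+1}$, and therefore
\[
z\le m\,b_{i+1}^2\,e^{-2S-2q}\le e^{-2q}.
\]
Also $z\le e^{S-j}P_\ell f$ by (\ref{eq:level}), so (\ref{eq:step}) with
$s=\ell$ gives $\theta(r+\ell)\ge e^{r+\ell-K}z$. Applying (\ref{eq:mass}) to
$h=e^{2q}z$, we get $M(K+2q)\ge\frac12e^{2q}\,m\,Q(A,Y)$. By
(\ref{eq:assume}), $Q(A,Y)\le2e^{-2q}$.

If $X_n$ is not good, then some good $X_i$ is followed by a point that is not
good. Summing the three bounds over all admissible triples,
\be
Q(X_n\text{ is not good})=O(S^4e^{-q/4})=O(t^{-2}),
\label{eq:union}
\ee
where all implied constants are absolute.

The good end points are reached at different times $r$, and it remains to
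collect them at one time. For $0\le r\le S$ let $A_r=\bigcup_jA(n,j,r)$. By
(\ref{eq:level}) and (\ref{eq:good}), on $A_r$ we have
\[
\theta(r)\ge e^{\,r-na-\ell}u_n\ge e^{\,r-K}H .
\]
Define
\[
Z=\{x:\theta_x(K)\ge e^{-2q}\},\qquad h_r=H\one_{A_r\setminus Z},\qquad
T=K-r,\qquad z=P_{T/2}h_r .
\]
By (\ref{eq:grow}), $P_Th_r\le2\theta(K)$, which is less than $2e^{-2q}$
outside $Z$. Hence
\[
\|z\|_2^2=\lra{h_r,P_Th_r}\le2e^{-2q}\|h_r\|_1 .
\]
Let $z'$ equal $z$ where $z\le e^{-q}$, and vanish elsewhere. Then
$\|z'\|_1\ge\|h_r\|_1-e^q\|z\|_2^2\ge\frac12\|h_r\|_1$. Using (\ref{eq:grow})
again, $\theta(r+T/2)\ge e^{-T/2-1}z'$. Now (\ref{eq:mass}) with $h=e^qz'$
gives $M(K+q+1)\ge\frac14e^q\|h_r\|_1$, and (\ref{eq:assume}) implies
$\|h_r\|_1\le4e^{-q}m$.

Summing over $r$ and adding (\ref{eq:union}), we conclude that
$\sum_{x\notin Z}H_x=O(t^{-2})\,m$. Since $H\le1$, this gives
$|Z|\ge(1-O(t^{-2}))m$. A last application of (\ref{eq:mass}), with
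$h=\one_Z$, $v=2q$ and $s=q$, yields
\[
M(K+3q)\ge\frac{|Z|}{1+e^{-q}}\ge\Big(1-\frac1t\Big)m .
\]
This proves (\ref{eq:main}).

To see that $5/4$ is optimal, take a path $o=0,1,\dots,L$ with
$L=\lceil\sqrt w\,t\rceil$, and attach $N$ leaves to the vertex $L$. As
$N\to\infty$, the probability that the walker is on a leaf at time $t$ tends to
the probability that it has hit $L$ by then. By reflection, the latter is at
least the probability that the walk on $\mathbb Z$ is in $[L,\infty)$ at time
$t$. By Cram\'er's theorem this is $e^{-It+o(t)}$, where
\[
I=\sup_\gamma\big[\gamma\sqrt w-2w(\cosh\gamma-1)\big]
\le\sup_\gamma\big[\gamma\sqrt w-w\gamma^2\big]=\tfrac14 .
\]
Choose $N\ge e^t$ sufficiently large. By symmetry $p_t\le1/N$ on each leaf, so
the cutoff in (\ref{eq:Mlin}) is inactive there, and
\be
\Ml(t)\ge e^{3t/4-o(t)} .
\label{eq:broomlin}
\ee

For the nonlinear equation, fix $\gamma>0$ by $2w(\cosh\gamma-1)=1$. Let
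$\chi_x=\cosh[\gamma(L-x)]$ on the path and $\chi=1$ on the leaves. Then
$w\Delta\chi\le\chi$ at every vertex, so $\theta(s)\le e^{2s}\chi/\chi_0$.
Since $\theta\le\sqrt\theta$, it follows that
$\theta_{L-1}(s)\le C_we^{s-\gamma L/2}$, where $C_w$ depends only on $w$. The
mass $M_*$ on the vertex $L$ and its leaves satisfies
$M_*'\le M_*+w\theta_{L-1}$ and $M_*(0)=0$. Therefore
\[
M(ct)\le L+wC_w\,ct\;e^{(c-\gamma\sqrt w/2)\,t}.
\]
As $w\to\infty$ we have $\gamma\sqrt w\to1$. So for $c<5/4$ and $w$ large
enough, $M(ct)$ is exponentially smaller than the bound (\ref{eq:broomlin}).

For a prescribed $w$, replace each vertex by $\nu$ copies and join all copies
of adjacent vertices. Functions that are constant on the copies of each vertex
evolve as on the original graph with rate $\nu w$, which is large for a
suitable fixed $\nu$. Define $L$ and $\gamma$ with this rate. Then
(\ref{eq:broomlin}) is unchanged, and by comparison the bound on $M$ is
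multiplied by at most $\nu$. This completes the proof of the main result.

We now turn to the connectivity dimension.

\medskip\noindent
{\it If all degrees are at most $D$, then for every $t\ge0$
\be
\tfrac12\,|B(v_-t)|\le M(t)\le|B(v_+t)|+1,
\label{eq:balls}
\ee
where
\[
v_-=\frac{1}{\tau\,[1+\ln(D+1/(w\tau))]},\qquad
v_+=\min_{\gamma>0}\frac{1/\tau+wD(e^\gamma-1)}{\gamma}.
\]
In particular, $|B(R)|\asymp R^{d_l}$ implies $M(t)\asymp t^{d_l}$.}
\medskip

Here $\asymp$ means equality up to constant factors. No self-similarity is
required, and only balls centred at the seed enter.

For the upper bound, the number of jumps up to time $t$ is dominated by a
Poisson variable of mean $wDt$. Chernoff's inequality then gives
$e^t\sum_{|x|>v_+t}p_t(x)\le1$, and we use $M\le\Ml$. For the lower bound, let
$R\ge1$ be an integer, $\beta=1/(D+1/w)\le1$ and $s=\beta R/w$. Following one
shortest path to $x\in B(R)$ gives
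\[
p_s(x)\ge e^{-wDs}\,\frac{(ws)^{|x|}}{|x|!}\ge e^{-\beta DR}\beta^R .
\]
Apply (\ref{eq:mass}) with $h=\one_{B(R)}$ and $v=\beta DR+R\ln(1/\beta)$. The
result is
\be
M\big(R\,[1+\ln(D+1/w)]\big)\ge\tfrac12|B(R)|,
\label{eq:lower}
\ee
which proves (\ref{eq:balls}).

For unbounded degrees the law can be false, and its possible failure is limited
as follows.

\medskip\noindent
{\it Let $G$ be infinite, with finite $d_l$. Then
$\liminf_{t\to\infty}\ln M(t)/\ln t\ge d_l$. If the largest degree in $B(R)$ is
$R^{o(1)}$, then $\ln M(t)/\ln t\to d_l$. If $d_l<3$, then with no condition on
the degrees
\be
\limsup_{t\to\infty}\frac{\ln M(t)}{\ln t}\le\frac{2d_l}{3-d_l}.
\label{eq:hubs}
\ee
For each $d_l\in(1,3)$ there is a graph on which $\ln M(t)/\ln t$ converges to
$2d_l/(3-d_l)$. For $d_l=3$ there is a graph on which $M(t)$ grows
exponentially.}
\medskip

The proof of (\ref{eq:lower}) involves only the degrees in $B(R)$, and these
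are at most $|B(R+1)|$. So a mass $|B(R)|/2$ is produced in a time $O(R\ln R)$,
which gives the first assertion.

For the upper bounds we use Davies' method~\cite{Davies} with a distance
adapted to the degrees, as in Ref.~\cite{GHM}. Consider the spheres of radii
$i$ and $i+1$ about $o$. Let $D_i$ be the largest number of neighbours that a
vertex of either sphere has in the other. Put
\[
\rho(R)=\sum_{i<R}D_i^{-1/2},\qquad \rho_x=\rho(|x|).
\]
Then $|\rho_x-\rho_y|\le1$ along edges and
$\sum_{y\sim x}(\rho_x-\rho_y)^2\le2$. On any finite set with zero boundary
values, $z=e^\rho p_t$ satisfies
\[
\frac12\frac{d}{dt}\|z\|_2^2
=w\sum_x\sum_{y\sim x}\big[z_xz_y\cosh(\rho_x-\rho_y)-z_x^2\big]
\le w\sum_xz_x^2\sum_{y\sim x}\big[\cosh(\rho_x-\rho_y)-1\big]
\le2w\|z\|_2^2 .
\]
Hence $p_t(x)\le e^{2wt-\rho_x}$.

Suppose that $\rho(R)\ge R^\kappa$ for large $R$, with $\kappa>0$. For large
$t$, outside the ball of radius $[(4w+2)t]^{1/\kappa}$ we then have
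$e^tp_t(x)\le e^{-\rho_x/2}$, which is summable. Thus $M\le\Ml$ gives
$\limsup\ln M/\ln t\le d_l/\kappa$. If the degrees are $R^{o(1)}$, every
$\kappa<1$ is allowed. In general $\sum_{i<R}D_i\le2|B(R)|$, and H\"older's
inequality gives $\rho(R)\ge R^{3/2}(2|B(R)|)^{-1/2}$. So every
$\kappa<(3-d_l)/2$ is allowed, and (\ref{eq:hubs}) follows.

The extremal graphs are the antitrees of Ref.~\cite{Woj}. For $1<d_l\le3$, let
the sphere of radius $i$ have $N_i=\lceil(i+1)^{d_l-1}\rceil$ vertices, and
join all pairs of vertices in consecutive spheres. The distance of the walker
from $o$ is a birth-and-death chain. Its mean time to reach $R$ is
$\sum_{i<R}|B(i)|/(wN_iN_{i+1})$. Let $T_R$ be twice this time plus one. Then
$T_R\asymp R^{3-d_l}$ if $d_l<3$, and $T_R\asymp\ln R$ if $d_l=3$.

With probability at least $1/2$, the walker visits every sphere of radius at
most $R$ before the time $T_R-1$. It leaves each vertex of $B(R)$ at a rate
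$O(R^2)$. Moreover $T_R$ and $N_R$ are $O(R^2)$, and $p_s$ is constant on
spheres. So for large $R$ and each $x\in B(R)$ there is a time $s\le T_R$ with
$p_s(x)\ge R^{-7}$.

Put $t_R=\sqrt{T_R\ln R}$. If $s\ge t_R$, Eq.~(\ref{eq:hurry}) gives
$p_{t_R}(x)\ge p_s(x)^{s/t_R}\ge e^{-7t_R}$. If $s<t_R$, the walker can wait at
$o$ first, so $p_{t_R}(x)\ge e^{-wk_ot_R}R^{-7}$. Since $\ln R=O(t_R)$, in both
cases $p_{t_R}\ge e^{-C't_R}$ on $B(R)$, with $C'$ independent of $R$. By
(\ref{eq:mass}),
\[
M\big((C'+1)\,t_R\big)\ge\tfrac12|B(R)| .
\]
For $d_l<3$ we have $t_R=R^{(3-d_l)/2+o(1)}$, so (\ref{eq:hubs}) is attained.
For $d_l=3$ we have $t_R\asymp\ln R$, so the growth is exponential.

By (\ref{eq:balls}), the spectral dimension $d_s$ does not affect the exponent
on graphs of bounded degree. It does control the prefactor. Set $w=1$, restore
$\tau$, and let $d_w=2d_l/d_s\ge2$. Assume that $|B(R)|\asymp R^{d_l}$ and
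that, for $1\le R\le t$,
\be
\min_{x\in B(R)}p_t(x)\ge c_1t^{-d_s/2}e^{-c_2\xi},\qquad
\sum_{x\notin B(R)}p_t(x)\le c_3e^{-c_4\xi},\qquad
\xi=\Big(\frac{R^{d_w}}{t}\Big)^{1/(d_w-1)} .
\label{eq:subg}
\ee
These are the sub-Gaussian estimates typical of self-similar
graphs~\cite{BB,BCK}.

\medskip\noindent
{\it Under these assumptions there are constants $\tau_0$ and $C_0$ such that,
uniformly in $\tau\ge\tau_0$ and $t\ge C_0\tau\ln\tau$,
\be
M(t)\asymp\tau^{d_s/2}\,(t/\tau)^{d_l}.
\label{eq:pref}
\ee}

\noindent
The balance between $\xi$ and $t/\tau$ that leads to this formula is the one
behind the Hamilton--Jacobi description of fronts in fractals~\cite{MCF}. To
prove it, take $R=\lambda t\,\tau^{1/d_w-1}$ with $\lambda$ fixed. Then
$\xi=\lambda^{d_w/(d_w-1)}t/\tau$, and $1\le R\le t$ once $\tau_0$ is large.
For $\lambda$ large we have $c_4\xi\ge t/\tau$, so
$M(t)\le\Ml(t)\le|B(R)|+c_3$. For $\lambda$ small we have
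$c_2\xi\le t/(2\tau)$, while $c_1t^{-d_s/2}\ge e^{-t/(2\tau)}$ if $C_0$ is
large. Then $e^{t/\tau}p_t\ge1$ on $B(R)$, and (\ref{eq:two}) gives
$M(2t)\ge|B(R)|/2$. In both cases
$|B(R)|\asymp\tau^{d_s/2}(t/\tau)^{d_l}$, which proves (\ref{eq:pref}).

With the values $d_l=\ln3/\ln2$ and $d_s=2\ln3/\ln6$ of the T-graph, the
prefactor in (\ref{eq:pref}) is $\tau^{d_s/2-d_l}\simeq\tau^{-0.97}$. This is
close to the factor $1/\tau$ by which the data are rescaled in
Ref.~\cite{BCVV}.

Finally, consider graphs with $d_l=\infty$, where one expects
$M(t)\sim e^{\alpha t}$. Since $\Ml(t)\le e^{t/\tau}$, we always have
$\alpha\le1/\tau$. The fit $\alpha\propto\tau^{-0.8}\ln\lra{k}$, reported in
Ref.~\cite{BCVV} for Erd\H{o}s--R\'enyi graphs of mean degree $\lra{k}$, can
therefore hold only in a limited range of parameters. If the degrees are
bounded and $R^{-1}\ln|B(R)|\to\eta>0$, Eq.~(\ref{eq:balls}) places the lower
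and upper growth rates of $M$ in $[\eta v_-,\eta v_+]$. As $w\tau\to0$, both
speeds are asymptotic to $1/[\tau\ln(1/w\tau)]$, as one sees for $v_+$ by
taking $e^{-\gamma}=w\tau\ln(1/w\tau)$. For a fast reaction the growth rates
are thus asymptotic to $\eta/[\tau\ln(1/w\tau)]$. This extends to all such
graphs the behaviour found on homogeneous trees by Hoffman and
Holzer~\cite{HH}. We do not compute $\alpha$ for Erd\H{o}s--R\'enyi graphs, but
(\ref{eq:main}) applies to each of their realizations.

In summary, on any undirected graph that conserves mass, the heat kernel
determines the FKPP reaction product up to a rescaling of time between $1$ and
$5/4$, and this interval cannot be shortened. The connectivity dimension gives
the growth exponent when the degrees grow more slowly than every power, whereas
polynomially growing degrees can raise the exponent or remove the power law
altogether. Two questions remain open. We do not know the optimal size of the
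correction to $5t/4$ in (\ref{eq:main}). Also, our extremal graphs contain a
very large hub, and we have not determined the best constant under a fixed
bound on the degrees.

\end{document}
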